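\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Entropies of piecewise affine maps]
{Piecewise affine maps and two-stack machines:\\ the set of topological entropies and the failure of computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological entropies of continuous piecewise affine maps of $[0,1]^d$ with rational coefficients. For every $d\geq2$ they are exactly the non-negative $\Sigma_2$-computable numbers. This answers two questions in [P. Koiran, Discrete Math. Theor. Comput. Sci. {\bf 4} (2001), 351--356]. The same numbers are realized by piecewise affine homeomorphisms for every $d\geq3$, and both bounds on the dimension are optimal. Our examples have no measure of maximal entropy. They are modeled on the heterochaos baker maps, whose central coordinate stores the open brackets of the Dyck system.
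\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a continuous map of a compact metric space. We write $h(f)$ for its topological entropy and $h(\mu)$ for the entropy of an $f$-invariant Borel probability measure $\mu$. Milnor \cite{Mil02} asked whether $h(f)$ can be computed with any prescribed accuracy when $f$ is explicitly given. He singled out maps in dimension at least two and invertible maps in dimension at least three, where entropy need not vary continuously. A finer problem is to describe all numbers which occur as entropies in a given class of finitely described systems.

Much is known for symbolic systems. The entropy of cellular automata cannot be approximated by an algorithm \cite{HKC92}. The possible values have been characterized for multidimensional subshifts of finite type \cite{HM10} and for cellular automata \cite{GZ12,Hoc09}. The entropy of Turing machines is computable for one tape \cite{Jea13} and uncomputable for two \cite{DB04}.

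Less is known for piecewise affine maps with rational coefficients. On the interval their entropy is computable \cite[5.10]{MT00}. Koiran \cite{Koi01} proved that no algorithm approximates the entropy of continuous piecewise affine maps in dimension four. His theorem says nothing about the entropy of an individual map, and he raised two questions. Is the entropy of a piecewise affine map always a computable number? Is every non-negative computable number the entropy of such a map? Gangloff et al.\ \cite[Problem~1]{GHRS19} recast these questions as the problem of locating the entropies in the arithmetical hierarchy. They obtained a general upper bound, and showed that it is attained by computable maps of the Cantor set.

In this paper we show that this bound is attained by piecewise affine maps of the square and by piecewise affine homeomorphisms of the cube. Below we introduce these maps and the relevant classes of numbers, and state the main results.

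\subsection{Piecewise affine maps and the Dyck system}
A continuous map on a compact polyhedron is {\it rational piecewise affine} if the polyhedron has a finite triangulation with rational vertices such that the map is affine with rational coefficients on each simplex. This class is closed under composition, and under maxima and minima of functions. A rational piecewise affine map from a rational subpolyhedron into a box with rational vertices extends to the whole polyhedron, with values in the same box.

Our starting point is the work of Takahasi and Yamamoto \cite{TY22} on the heterochaos baker maps of \cite{STY21}. These are discontinuous piecewise affine maps of $[0,1]^2$, together with invertible extensions to $[0,1]^3$. It is shown in \cite{TY22} that they are coded by the Dyck system. The central coordinate $y$ works as a stack: an affine contraction opens a bracket, and its inverse closes it. If openings and closings are balanced for an ergodic measure, then the central exponent vanishes, and the entropy is bounded by the expansion in the $x$-direction alone.

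We borrow this mechanism and this pair of dimensions. In \cite{TY22} the bound serves to show that balanced measures do not maximize entropy. Here the balanced measures carry the entropy. They neither consume nor bury the content of the stack, which can therefore serve as a permanent memory that controls the expansion in the $x$-direction.

\subsection{The arithmetical hierarchy}
A real number is {\it $\Pi_1$-computable} if it is the infimum of a computable sequence of rationals. It is {\it $\Sigma_2$-computable} if it equals $\sup_i\inf_j r_{ij}$ for a computable double sequence of rationals. Computable numbers are $\Pi_1$-computable, and $\Pi_1$-computable numbers are $\Sigma_2$-computable. Some $\Sigma_2$-computable numbers are not computable even with an oracle for the halting problem \cite{ZW01}. By \cite[Theorem~A]{GHRS19}, the entropy of any computable map of $[0,1]^d$ is $\Sigma_2$-computable. This applies to all rational piecewise affine maps.

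\subsection{Statements of results}
Our first result says that there is no other restriction.

\begin{theorema}[Entropies of maps]
Let $d\geq2$. A real number is the topological entropy of a rational piecewise affine map of $[0,1]^d$ into itself if and only if it is non-negative and $\Sigma_2$-computable.
\end{theorema}

So the answer to Koiran's first question is no, and the answer to the second is yes. Moreover, as $h(f^n)=nh(f)$, no algorithm approximates the entropy of rational piecewise affine maps of the square within any fixed error, even with an oracle for the halting problem. Invertibility costs one dimension.

\begin{theoremb}[Entropies of homeomorphisms]
Let $d\geq3$. A real number is the topological entropy of a rational piecewise affine homeomorphism of $[0,1]^d$ if and only if it is non-negative and $\Sigma_2$-computable.
\end{theoremb}

Theorem~A fails for $d=1$ by \cite{MT00}. Theorem~B fails for $d=2$. Indeed, the entropy of a piecewise affine surface homeomorphism is the growth rate of the number of non-empty cylinders \cite[Proposition~1.1]{Bu09}. In the rational case this number is computable and submultiplicative, so the entropy is $\Pi_1$-computable.

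Buzzi \cite{Bu09} also proved that piecewise affine surface homeomorphisms have measures of maximal entropy, and that their entropy is approximated by subshifts of finite type. Both properties break down in our examples. Let ${\rm Per}(f)$ denote the closure of the set of periodic points of $f$.

\begin{theoremc}[No measure of maximal entropy]
Let $h>0$ be $\Sigma_2$-computable and let $\epsilon>0$. In Theorem~A and in Theorem~B, the map $f$ with $h(f)=h$ can be chosen so that it has no measure of maximal entropy and $h(f|_{{\rm Per}(f)})<\epsilon$.
\end{theoremc}

A non-invertible continuous piecewise affine map of the square with entropy $\log2$ and no measure of maximal entropy was found in \cite{Bu09b}. We know of no earlier example that is a homeomorphism.

\subsection{Structure of the paper}
In Section~2 we build a machine with two stacks and realize it by piecewise affine maps. In Section~3 we analyze the invariant measures of these maps and prove the three theorems. The appendix contains three lemmas on piecewise affine maps.

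The proofs run as follows. The $y$-stack holds a finite binary word $w$ above an infinite binary counter. In each cycle the machine increments the counter, and tests $w$ for a time equal to the length of the carry. Hence an orbit survives forever only if $w$ passes all the tests. This accounts for the infimum in $\sup_i\inf_j r_{ij}$. The orbit is then sent close to the vertex of a cone, and a zigzag map with $L$ laps acts on the angular coordinate while the orbit moves back out. The word $w$ dictates the proportion of time spent in the cone. For long words this entropy is produced at small scales and does not pass to the limit, which accounts for the supremum.

The main difficulty is that a continuous map must also be defined between the rectangles on which it simulates the machine. In low dimension, orbits passing through these gaps may re-enter the rectangles with corrupted stacks. We arrange that the $y$-stack is corrupted at most once along an orbit which stays in the rectangles (Lemma~\ref{margin}). It follows that an ergodic measure either simulates the machine exactly or avoids the cone. In the second case its entropy is bounded independently of $L$, and so it is negligible for large $L$.

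Besides \cite{TY22}, we use several known ideas. The simulation of two stacks in the plane goes back to \cite{KCG94,Moo91}, and restarting ever longer computations goes back to \cite{Hoo66}. Angular entropy near a vertex appears in \cite{Bu09,Bu09b,KR05}. The invertible maps are obtained by a thickening as in the H\'enon map.

\section{Symbolic dynamics}
Throughout this section we fix a $\Sigma_2$-computable number $\alpha=\sup_i\inf_jr_{ij}$ in $(0,\frac17)$, and put $\alpha_N=\max_{0\leq i\leq N}\inf_jr_{ij}$. Then $\alpha_N$ increases to $\alpha$. In Section~\ref{machine} we define a machine, in Section~\ref{maps} we define the maps, and in Section~\ref{coding} we compare the two.

\subsection{A machine with two stacks}\label{machine}
A {\it machine} has an alphabet $\{0,\ldots,m-1\}$, states $\{0,\ldots,\ell\}$, and finitely many {\it instructions} $(q;a,b)\to(q';v,v')$. Here $q\neq0$ and $q'$ are states, $a,b$ are letters, and $v,v'$ are finite, possibly empty words. There is at most one instruction for each $(q;a,b)$. A configuration consists of a state and two words, called stacks. The above instruction applies if the state is $q$ and the stacks begin with $a$ and $b$. It replaces these letters by $v$ and $v'$, and changes the state to $q'$. If no instruction applies, the machine stops.

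For a binary word $w=\eta_1\cdots\eta_N$, $N\geq0$, we put
\[n(w)=\sum_{i=1}^N\eta_i2^{N-i}\quad\text{and}\quad\tau(w)=2^{N+2}+3n(w).\]
Let $\mathcal W$ be the set of binary words $w$ such that
\begin{equation}\label{good}
\frac{n(w)+2}{\tau(w)}\leq\alpha_{N},\quad\text{where $N$ is the length of $w$}.
\end{equation}
The complement of $\mathcal W$ is recursively enumerable. Fix a Turing machine which halts on $w$ exactly when $w\notin\mathcal W$. We say $w$ is {\it rejected at level $k$} if this machine halts on $w$ within $k$ steps.

Besides $0$ and $1$, our alphabet contains distinct letters named $*$, $\bar0$, $\bar1$ and $[d,\eta]$ for $d,\eta\in\{0,1\}$. We write $\langle w\rangle=[0,\eta_1]\cdots[0,\eta_N]$.

\begin{lemma}\label{program}
There exist a machine, a state $\mathsf c\neq0$ and a constant $C$ such that the following hold for the run from $(\mathsf c;1,\omega)$, where $\omega$ is any finite or infinite word.
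\begin{itemize}
\item[(a)] The first stack is never empty. If the state $0$ is reached, then
\[\omega=[d_1,\eta_1]\cdots[d_N,\eta_N]*\bar1^{k-1}\bar0\,\omega'\]
for some $N\geq0$ and $k\geq1$, and the final configuration is
\[(0;\ 1,\ 0^{2n}1\langle w\rangle*\bar0^{k-1}\bar1\,\omega')\]
for some $n\geq0$, where $w=\eta_1\cdots\eta_N$.
\item[(b)] Let $\omega$ have this form with all $d_i=0$. Then the state $0$ is reached if and only if $w$ is not rejected at level $k$. In this case $n=n(w)$, the word $\omega'$ is not read, and the number $t(w,k)$ of steps satisfies
\begin{equation}\label{time}
\tau(w)+1\leq t(w,k)+2n(w)+1\leq\tau(w)+C(N+k)^C.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We use states $\mathsf c,\mathsf r_0,\mathsf r_1,\mathsf t$ and the following instructions, in which $a,b$ are arbitrary unless restricted and $\eta,\eta'\in\{0,1\}$:
\[\begin{aligned}
(\mathsf c;a,[1,\eta])&\to(\mathsf c;[0,\eta]a,\emptyset),&
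(\mathsf c;a,[0,\eta])&\to(\mathsf r_\eta;a,[1,\eta]),\\
(\mathsf r_\eta;[0,\eta'],b)&\to(\mathsf r_\eta;\emptyset,[0,\eta']b),&
(\mathsf r_\eta;a,b)&\to(\mathsf c;0^\eta a,b)\ \text{ for }a\in\{0,1\},\\
(\mathsf t;0,b)&\to(\mathsf t;\emptyset,00b),&
(\mathsf t;1,b)&\to(0;1,b).
\end{aligned}\]
The first four increment the binary counter $d_1\cdots d_N$, whose lowest digit is $d_1$. An increment which turns $d_i$ from $0$ to $1$ takes $2i$ steps and adds $\eta_i$ zeros to the first stack. When the counter overflows, the machine reaches a configuration
\[(\mathsf c;\ [0,\eta_N]\cdots[0,\eta_1]0^n1,\ *\,\xi).\]

On reading $*$ in the state $\mathsf c$, the machine enters a subroutine with new states and new working letters. The subroutine reads $\xi$ up to the first letter different from $\bar1$, and stops unless $\xi=\bar1^{k-1}\bar0\,\omega'$. It then uses the part of the two stacks between $0^n1$ and $\omega'$ as a Turing tape, on which cells can be inserted and deleted. It decides whether $w$ is rejected at level $k$, and stops if so. Otherwise it erases its work and passes to
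\[(\mathsf t;\ 0^n1,\ 1\langle w\rangle*\bar0^{k-1}\bar1\,\omega').\]
This takes $t'\leq C(N+k)^C$ steps for a suitable $C$. Since $N$ letters must be moved back, adding three idle steps ensures $t'\geq N+3$. Finally, the last two instructions transfer the zeros in $n+1$ steps. This proves (a).

If all $d_i$ are initially $0$, then $d_i$ is turned from $0$ to $1$ exactly $2^{N-i}$ times. So $n=n(w)$, and
\[t(w,k)=\sum_{i=1}^N2i\,2^{N-i}+N+t'+n+1=2^{N+2}+n+t'-N-3.\]
This gives \eqref{time}.
\end{proof}

\subsection{Construction of the maps}\label{maps}
Adding unused letters, we assume $m\geq20$. Put $\lambda=10m$. For a letter $a$ define
\[\iota_a(t)=\frac{t+10a}{\lambda}.\]
The intervals $\iota_a([-4,4])$ are pairwise disjoint and contained in $(-1,1)$. For a finite word $v=a_1\cdots a_i$ put $\iota_v=\iota_{a_1}\circ\cdots\circ\iota_{a_i}$, and let $\iota_\emptyset$ be the identity. Let $\kappa\colon[-4,4]\to[-2,2]$ be the homeomorphism which is the identity on $[-1,1]$ and has slope $\frac13$ elsewhere.

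We work in the rectangle $R=[-11,10\ell+11]\times[-3,3]$ with coordinates $(u,y)$. We define pairwise disjoint {\it cells} $\Omega_j\subset R$ with {\it cores} $\Omega_j'$. To each cell we attach a function $X$ on its core, a function $\psi_j$ of $y$, and a slope $\sigma_j\in(0,\lambda]$. In each case the core is obtained by replacing $4$ with $3$ in the definition of the cell.

\smallskip
\noindent{\it Instruction cells.} For an instruction $j\colon(q;a,b)\to(q';v,v')$, let
\[\Omega_j=\{(10q+\iota_a(s),\iota_b(t))\colon|s|\leq4,\ |t|\leq4\},\]
and put $X=10q'+\iota_v(s)$ and $\psi_j(\iota_b(t))=\iota_{v'}(\kappa(t))$. Let $\sigma_j$ be the slope of $X$ as a function of $u$. These cells lie in $\{u\geq9\}$.

\smallskip
\noindent{\it The zigzag cell and the exit cell.} These are the cells
\[\Omega_j=\{(u,\iota_b(t))\colon|u|\leq4,\ |t|\leq4\}\]
with $b=0$ and $b=1$ respectively. For both we put $\psi_j(\iota_b(t))=\kappa(t)$ and $\sigma_j=1/\lambda$. On the core of the exit cell we put $X=10\mathsf c+\iota_1(u)$. On the core of the zigzag cell we put
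\[X=\begin{cases}\lambda y\,g(u/y)&\text{ if }y>0\text{ and }y/8\leq u\leq8y,\\ u/\lambda&\text{ otherwise.}\end{cases}\]
Here $g\colon[\frac18,8]\to(0,3]$ interpolates affinely between the values
\[g(\tfrac18)=\tfrac18\lambda^{-2},\quad g(\tfrac14)=g(\tfrac12)=\tfrac13,\quad g(2)=g(4)=3,\quad g(8)=8\lambda^{-2}.\]

Put $X=-7$ outside the interiors of the cells, and extend $X$ to a rational piecewise affine function $R\to[-7,10\ell+3]$.

Let $\beta$ be a rational piecewise affine function on $[-3,3]$ which equals $(10\ell+10)b$ on $\iota_b([-4,4])$ for each letter $b$. Put
\[Z(u,y)=\gamma(u+\beta(y)),\]
where $\gamma\in(0,1)$ is rational and so small that $|Z|<1$ on $R$. The intervals $\Lambda_j=Z(\Omega_j)$ are pairwise disjoint. Extend each $\psi_j$ to a strictly increasing rational piecewise affine function $[-3,3]\to(-3,3)$. Lemma~\ref{interpolate} provides rational piecewise affine functions
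\[\Psi\colon[-1,1]\times[-3,3]\to(-3,3)\quad\text{and}\quad S\colon[-1,1]\times[-\lambda^{-4},\lambda^{-4}]\to(-1,1),\]
both strictly increasing in the second variable, such that
\[\Psi(\rho,y)=\psi_j(y)\quad\text{and}\quad S(\rho,t)=\sigma_jt\quad\text{for }\rho\in\Lambda_j.\]

Let $L\geq1$ be an odd integer. Divide $[\frac12,2]$ into $L$ equal intervals, called {\it laps}. Let $\Theta\colon\mathbb R\to\mathbb R$ be the continuous map which sends each lap affinely onto $[\frac12,2]$ and is the identity outside $[\frac12,2]$. On the cone $\Gamma=\{(u,y)\in R\colon y>0,\ y/2\leq u\leq2y\}$ put
\[E(u,y)=(y\Theta(u/y),y),\]
and let $E$ be the identity on $R\setminus\Gamma$. Then $E$ is rational piecewise affine. It is the only ingredient that depends on $L$, and it is the identity for $L=1$.

Finally, let $\delta\in\{0,\lambda^{-4}\}$ and $U=[-10,10\ell+10]\times[-3,3]\times[-1,1]$. For $p=(x,y,z)\in U$ we always write $u=x+\delta z$. Define $G=G_{\delta,L}$ by
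\[G(x,y,z)=\bigl(X(E(u,y))-S(\rho,\delta z),\ \Psi(\rho,y),\ \rho\bigr),\quad\text{where }\rho=Z(u,y).\]
We say $p$ {\it lies in} a subset of $R$ if $(u,y)$ belongs to it. Let $\widehat\Omega$ be the set of points of $U$ which lie in some cell, and let $\widehat\Gamma$ be the set of points of $\widehat\Omega$ which lie in $\Gamma$.

\begin{lemma}\label{basic}
The map $G$ is rational piecewise affine and sends $U$ into its interior. Moreover:
\begin{itemize}
\item[(a)] $G(U\setminus\widehat\Omega)\subset U\setminus\widehat\Omega$, and $G_{\delta,L}=G_{\delta,1}$ outside $\widehat\Gamma$;
\item[(b)] if $\delta=0$, then $G$ does not depend on $z$;
\item[(c)] if $\delta>0$, then $G$ is an orientation preserving embedding.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion and (b) are clear from the definitions. The cone $\Gamma$ is disjoint from the instruction cells, and each of its horizontal sections is either contained in a cell or disjoint from all cells. So $E$ preserves the complement of the union of the cells, and $X\circ E=X=-7$ there. A point of $U\setminus\widehat\Omega$ is therefore mapped into $\{x<-6\}$, which is disjoint from $\widehat\Omega$. This proves (a).

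Let $\delta>0$. The last two coordinates of $G(p)$ determine $y$, and then $u$. The first coordinate then determines $z$, and so $G$ is injective. On an open subset of the zigzag cell it equals $(x,y,z)\mapsto(x/\lambda,\lambda y,\gamma(x+\delta z))$, whose determinant is positive. This proves (c).
\end{proof}

\subsection{Coding of orbits}\label{coding}
The {\it word of} $y\in\mathbb R$ is the longest finite or infinite word $b_1b_2\cdots$ such that $y\in\iota_{b_1\cdots b_i}([-4,4])$ for all $i$. It is empty if $|y|>1$, and every infinite word is the word of exactly one number. For $|t|\leq4$, the numbers $t$ and $\kappa(t)$ have the same word, and the word of $\iota_v(t)$ is $v$ followed by that of $t$.

The {\it margin} is the set of points of $\widehat\Omega$ with $y=\iota_b(t)$ for some letter $b$ and $3<|t|\leq4$. We also introduce the cross section
\[\Delta=\{p\in U\colon|u|\leq1,\ y\in\iota_1([-3,3])\},\]
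whose points lie in the core of the exit cell.

\begin{lemma}\label{simulate}
Let $p=(x,y,z)\in U$, let $G(p)=(x',y',z')$, and let $\omega$ be the word of $y$.
\begin{itemize}
\item[(a)] Suppose $x=10q+\iota_v(s)$, where $q\neq0$, $v\neq\emptyset$ and $|s|\leq2$. If the machine stops at $(q;v,\omega)$, then $p\notin\widehat\Omega$. If it moves to $(q';v',\omega')$ and $p$ is not in the margin, then $x'=10q'+\iota_{v'}(s)$ and the word of $y'$ is $\omega'$.
\item[(b)] If $p\in\Delta$, then $x'=10\mathsf c+\iota_1(s)$ with $|s|\leq2$, and the word of $y'$ is $\omega$ with its first letter removed. If in addition $p$ lies in $\Gamma$, then $s=y\Theta(u/y)-\delta z$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), let $a$ be the first letter of $v$. Then $u=10q+\iota_a(s')$ with $|s'|\leq2+\lambda\delta\leq3$. So $p$ lies in a cell if and only if an instruction $j$ applies. In that case $p$ lies in $\Omega_j'$ unless it is in the margin. On $\Omega_j'$ the function $X$ is affine in $u$ with slope $\sigma_j$, and $x'=X(u,y)-\sigma_j\delta z$ is the value of this affine function at $x$. Also $y'=\psi_j(y)$. This proves (a). In (b), the same computation shows that $s+\delta z$ is the first coordinate of $E(u,y)$, whose absolute value is at most $1$.
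\end{proof}

The next lemma describes the orbit after the machine has reached the state $0$. For points with $y>0$ we write $\theta=u/y$ and $\zeta=\delta z/y$.

\begin{lemma}\label{passage}
Let $n\geq0$, and let $p\in U$ satisfy $x=\iota_1(s)$ and $y=\lambda^{-2n}\iota_1(t)$, where $|s|\leq2$ and $|t|\leq1$. Denote the coordinates of $G^i(p)$ by $x_i,y_i,\theta_i$ and so on. Then $G^i(p)$ lies in the core of the zigzag cell for $0\leq i<2n$, and $G^{2n}(p)\in\Delta$. We have $y_i=\lambda^iy$ for $0\leq i\leq2n$, and:
\begin{itemize}
\item[(a)] $\theta_i\geq8$ for $0\leq i<n$;
\item[(b)] $|\theta_n-\frac{10+s}{10+t}|\leq3\lambda^{-3}$, and in particular $\theta_n\in[\frac12,2]$;
\item[(c)] $\theta_i\in[\frac14,4]$ and $|\zeta_i|\leq3\lambda^{-3}$ for $n\leq i\leq2n$;
\item[(d)] $|\theta_{i+1}-g(\Theta(\theta_i))|\leq\lambda^{-2}$ for $n\leq i<2n$.
\end{itemize}
\end{lemma}

\begin{proof}
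On the core of the zigzag cell we have $z'=\gamma u$, and $y'=\lambda y$ if $|y|\leq1/\lambda$. We claim that
\[x_i=\lambda^{-i}x\quad\text{and}\quad\delta|z_i|\leq2\lambda^{-3}x_i\quad\text{for }0\leq i\leq n.\]
This holds for $i=0$ since $x\geq8/\lambda$. If it holds up to $i$, then
\[\frac{x_i}{y_i}=\lambda^{2(n-i)}\frac{10+s}{10+t},\quad\text{where }\ \frac{8}{11}\leq\frac{10+s}{10+t}\leq\frac43.\]
For $i<n$ this gives $\theta_i\geq8$. So $x_{i+1}=x_i/\lambda$ and $\delta|z_{i+1}|\leq2\lambda^{-4}x_i$, which proves the claim. We obtain (a), (b), and (c) for $i=n$.

If (c) holds for some $i<2n$, then
\[\zeta_{i+1}=\frac{\delta\gamma\theta_i}{\lambda}\quad\text{and}\quad\theta_{i+1}=g(\Theta(\theta_i))-\frac{\zeta_i}{\lambda^2}+\zeta_{i+1}.\]
Since $g\circ\Theta$ maps $[\frac14,4]$ into $[\frac13,3]$, this gives (d) for $i$ and (c) for $i+1$. All these estimates imply $|u_i|\leq1$, so the points lie in the stated cores.
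\end{proof}

For $w\in\mathcal W$, let $\Delta_w$ be the set of points of $\Delta$ for which the word of $y$ is $1\langle w\rangle*\xi$, where $\xi$ is an infinite word in $\bar0,\bar1$ containing infinitely many $\bar0$. By Lemmas~\ref{program}, \ref{simulate} and \ref{passage}, every point of $\Delta_w$ returns to $\Delta_w$. We call the orbit segment up to this return a {\it cycle}, and the position $k$ of the first $\bar0$ in $\xi$ its {\it level}. A cycle adds one to the binary counter $\xi$. It consists of one step from $\Delta$, then $t(w,k)$ steps of the machine, and then $2n(w)$ steps in the zigzag cell. So its length is estimated by \eqref{time}.

Over a cycle, as many letters are put on the $y$-stack as are removed. In other words, these orbits are balanced in the sense of the Dyck system, and have zero central exponent.

\section{Invariant measures}
In Section~\ref{dichotomy} we show that a measure which charges the cone simulates the machine exactly. In Section~\ref{bounds} we estimate entropy from above and from below. The three theorems are proved in Section~\ref{proofs}.

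\subsection{Measures which charge the cone}\label{dichotomy}
We say a point is {\it regular} if its forward orbit stays in $\widehat\Omega$ and never meets the margin.

\begin{lemma}\label{margin}
For any $G$-invariant Borel probability measure $\mu$, $\mu$-almost every point of $\widehat\Omega$ is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a) and Poincar\'e recurrence, almost every point of $\widehat\Omega$ stays in $\widehat\Omega$. It suffices to show that such an orbit meets the margin at most once, since the margin then has measure zero by recurrence. Put
\[M=\{t\colon1<|t|\leq2\}\quad\text{and}\quad F=\bigcup_v\iota_v(M),\]
where $v$ runs over all finite words. We have $\kappa(F)\subset F$, because $\kappa(M)\subset M$ and $F\setminus M\subset[-1,1]$.

Let $p\in\widehat\Omega$ and write $y=\iota_b(t)$ with $|t|\leq4$. The second coordinate of $G(p)$ is $y'=\iota_{v'}(\kappa(t))$ for some finite word $v'$. If $p$ is in the margin, then $\kappa(t)\in M$, and so $y'\in F$. If $y\in F$, then $y\notin M$, and the disjointness of the intervals $\iota_a([-4,4])$ gives $t\in F$. In this case $|t|\leq2$, so $p$ is not in the margin, and again $y'\in F$. Thus after one visit to the margin the second coordinate stays in $F$, and there is no second visit.
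\end{proof}

\begin{lemma}\label{charge}
Let $\mu$ be a $G$-invariant Borel probability measure with $\mu(\widehat\Gamma)>0$. Then $\mu(\Delta_w)>0$ for some $w\in\mathcal W$.
\end{lemma}

\begin{proof}
A regular point of $\widehat\Gamma$ either belongs to $\Delta$, or lies in the core of the zigzag cell and has $y>0$. Consider any regular point in this core with $y>0$, and denote the coordinates of its image by primes. Since the image is in $\widehat\Omega$, we have $|y'|\leq1$, and hence $y'=\lambda y$. The definition of $X$ gives
\[|u'|\leq\max\{3/\lambda,3y'\}+2\delta<4.\]
So the image lies in the zigzag cell or in the exit cell. Then $y'\leq13/\lambda$, and the same inequality gives $|u'|\leq1$. Thus the image is in $\Delta$, or is again a regular point in the core of the zigzag cell. As $y$ is multiplied by $\lambda$ each time, the orbit reaches $\Delta$. By Lemma~\ref{margin} we obtain $\mu(\Delta)>0$.

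Almost every point of $\Delta$ is regular and returns to $\Delta$ infinitely often. Let $p$ be such a point. By Lemma~\ref{simulate}, the orbit of $G(p)$ follows the run of the machine from a configuration $(\mathsf c;1,\omega)$. Since the orbit returns to $\Delta$, this run reaches the state $0$. By Lemmas~\ref{program}(a) and \ref{passage}, the word of $y$ at the first return has the form $1\langle w\rangle*\xi$.

Each further return adds one to the counter $\xi$. Suppose that the longest prefix of $\xi$ in the letters $\bar0,\bar1$ contained only finitely many $\bar0$. After finitely many returns this prefix would contain no $\bar0$, and no further return would be possible by Lemma~\ref{program}(a). So $\xi$ is an infinite word in $\bar0,\bar1$ with infinitely many $\bar0$. Among any $2^K$ consecutive increments, one has level greater than $K$. By Lemma~\ref{program}(b), there are arbitrarily high levels at which $w$ is not rejected. This means $w\in\mathcal W$. Hence almost every point of $\Delta$ enters one of the countably many sets $\Delta_w$.
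\end{proof}

\subsection{Entropy bounds}\label{bounds}
From now on we assume $L\geq3\lambda$. For $A\subset U$, let $s(T,\epsilon,A)$ denote the largest cardinality of a $(T,\epsilon)$-separated subset of $A$. If $\mu$ is ergodic and $\mu(A)>0$, then the local entropy formula of Brin and Katok \cite{BK83} implies
\begin{equation}\label{BK}
h(\mu)\leq\lim_{\epsilon\to0}\limsup_{T\to\infty}\frac1T\log s(T,\epsilon,A).
\end{equation}
The next lemma plays the role that Ruelle's inequality plays in \cite{TY22}.

\begin{lemma}\label{upper}
If $\mu$ is ergodic and $\mu(\widehat\Gamma)>0$, then $h(\mu)<\alpha\log L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{charge}, take $w\in\mathcal W$ with $\mu(\Delta_w)>0$. Write $n=n(w)$ and $\tau=\tau(w)$. At each point of an orbit from $\Delta_w$, the map $G$ agrees with an affine map of $\mathbb R^3$, which we call its {\it branch}. In an instruction cell the branch is determined by the instruction. In the other two cells it is determined by the interval containing $\theta$. We count the sequences of branches in the first $T$ steps.

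First we consider the machine. Let $2^K$ be the least power of $2$ with $2^K\geq T$. At most one of the cycles begun in the first $T$ steps has level greater than $K$. Moreover, the machine reads no letter of $\xi$ beyond position $T$ during this time. So the instructions used are determined by two data: the first $K$ letters of $\xi$, and the position of the next $\bar0$ if it is at most $T$. This gives at most $2T(T+1)$ possibilities.

Next we consider a passage as in Lemma~\ref{passage}. The branches for $i<n$ are fixed. For $n\leq i\leq2n$, the branch is determined by whether $\theta_i$ belongs to one of the $L$ laps, to $[\frac14,\frac12)$, or to $(2,4]$. By Lemma~\ref{passage}(d), once $\theta_i$ is in one of the last two intervals, it stays there until $i=2n$. So a passage together with the following step from $\Delta$ has at most
\[L^{n+1}+2(L^n+\cdots+L+1)\leq L^{n+2}\]
sequences of branches. The very first step has at most $L+1$ branches. By \eqref{time}, at most $T/(\tau+1)+1$ cycles begin in the first $T$ steps. The total number of sequences is therefore at most
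\[2T(T+1)(L+1)L^{(n+2)(T/(\tau+1)+1)}.\]

On a set of points with the same sequence of branches, the metric
\[\max_{0\leq i<T}\|G^i(p)-G^i(p')\|\]
is the restriction of a norm on $\mathbb R^3$, and the diameter of the set is at most ${\rm diam}(U)$. By comparing volumes, we see that a $(T,\epsilon)$-separated subset has at most $(1+2\,{\rm diam}(U)/\epsilon)^3$ points. From \eqref{BK} and \eqref{good} we obtain
\[h(\mu)\leq\frac{n+2}{\tau+1}\log L<\alpha\log L.\qedhere\]
\end{proof}

\begin{lemma}\label{lower}
We have $h(G)\geq\alpha\log L$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal W$ have length $N$ and satisfy $n=n(w)\geq1$. We say a path in $\Delta_w$ is {\it full} if $y$ is constant on it, $|\zeta|\leq3\lambda^{-3}$ on it, and the range of $\theta$ on it is exactly $[\frac12,2]$. All points of such a path have cycles of the same length. We claim that a full path has $L^{n-1}$ subpaths whose images after one cycle are full, and such that orbits from different subpaths are at some time of the cycle at least $\epsilon_w$ apart. Here $\epsilon_w>0$ depends only on $w$, $\lambda$ and $L$.

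On a full path $y\geq9/\lambda$. So the number $s=y(\Theta(\theta)-\zeta)$ in Lemma~\ref{simulate}(b) sweeps an interval of length at least $13/\lambda$. The machine leaves $s$ unchanged. By Lemma~\ref{passage}(b), $\theta_n$ sweeps a subinterval of $[\frac12,2]$ of length at least
\[\frac{13}{11\lambda}-6\lambda^{-3}\geq\frac1\lambda\geq\frac3L,\]
and such an interval contains a lap.

Now let $n\leq i<2n$, and consider a subpath on which the range of $\theta_i$ is a lap. By Lemma~\ref{passage}(d), it has a subpath on which the range of $\theta_{i+1}$ is $[\frac12,2]$. On the latter, $g(\Theta(\theta_i))$ is within $\lambda^{-2}$ of $[\frac12,2]$. Since $g$ maps $[\frac12,2]$ affinely onto $[\frac13,3]$, the distance from $\theta_i$ to the endpoints of the lap is at least $1/(12L)$. We apply this to one lap for $i=n$, and to all $L$ laps for each $i$ with $n<i<2n$. This produces $L^{n-1}$ subpaths whose images are full. Two of them which separate at time $i$ have values of $u_i$ differing by at least $y_i/(6L)\geq\lambda^{-n}/(6L)$. This proves the claim.

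Start from the full path with $z=0$ and $\xi=\bar0\bar0\cdots$. Among the first $J$ cycles, at most $2^{1-k}J$ have level $k$. By \eqref{time} their total length is at most $J(\tau(w)+C'(N+1)^C)$, where $C'=C\sum_{k\geq1}2^{1-k}k^C$. Iterating the claim gives $L^{(n-1)J}$ separated orbits, and hence
\begin{equation}\label{lowerw}
h(G)\geq\frac{n(w)-1}{\tau(w)+C'(N+1)^C}\log L.
\end{equation}

For $N\geq1$, as $n$ runs from $0$ to $2^N-1$, the ratio $(n+2)/(2^{N+2}+3n)$ increases from $2^{-N-1}$ to a number greater than $\frac17$, by steps of at most $2^{-N-2}$. So for every large $N$ there is $w\in\mathcal W$ of length $N$ whose ratio is at least $\alpha_N-2^{-N-2}$. Along these words, the right-hand side of \eqref{lowerw} tends to $\alpha\log L$.
\end{proof}

\begin{prop}\label{main}
Let $L\geq3\lambda$ be odd and satisfy $\alpha\log L>h(G_{\delta,1})$. Then $G=G_{\delta,L}$ has entropy $\alpha\log L$, has no measure of maximal entropy, and satisfies $h(G|_{{\rm Per}(G)})\leq h(G_{\delta,1})$.
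\end{prop}

\begin{proof}
Let $\mu$ be ergodic. If $\mu(\widehat\Gamma)=0$, then $G=G_{\delta,1}$ almost everywhere by Lemma~\ref{basic}(a), and so $h(\mu)\leq h(G_{\delta,1})$. Together with Lemma~\ref{upper}, this gives $h(\mu)<\alpha\log L$ for every ergodic $\mu$. The first two assertions follow from Lemma~\ref{lower}, the variational principle and the ergodic decomposition.

No point of $\Delta_w$ is periodic, because the counter never repeats. By Lemma~\ref{charge}, no periodic orbit meets $\widehat\Gamma$. So $G=G_{\delta,1}$ at all periodic points of $G$, and by continuity on ${\rm Per}(G)$.
\end{proof}

\subsection{Proofs of Theorems A, B and C}\label{proofs}
The necessity in Theorems~A and B is \cite[Theorem~A]{GHRS19}. The identity map has entropy $0$. Taking the product with an identity map preserves the entropy and both properties in Theorem~C. So it remains to treat $h>0$, with $d=2$ for maps and $d=3$ for homeomorphisms.

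Choose an integer $l\geq0$ such that $\alpha=h/(2^l\log3)<\frac17$. This number is $\Sigma_2$-computable, and we carry out the construction of Section~2 for it. For an integer $i\geq0$ put $L=3^{2^{i+l}}$, so that $\alpha\log L=2^ih$. The maps $G_{\delta,1}$ do not depend on $i$. Fix $i$ so large that $L\geq3\lambda$ and
\[2^{-i}h(G_{\delta,1})<\min\{h,\epsilon\}\quad\text{for both values of }\delta.\]
By Proposition~\ref{main}, the map $G=G_{\delta,L}$ has entropy $2^ih$, has no measure of maximal entropy, and has entropy less than $2^i\epsilon$ on ${\rm Per}(G)$.

For $\delta=0$, let $\pi$ be the projection to the $xy$-plane and put $\varphi(x,y)=G(x,y,0)$. Then $G=\varphi\circ\pi$ by Lemma~\ref{basic}(b), and $f_0=\pi\circ\varphi$ is a rational piecewise affine map of a rectangle into itself. Each of $\pi$ and $\varphi$ intertwines the two maps. So they induce entropy preserving bijections between the invariant measures, as well as bijections between the periodic points. Hence $f_0$ has the same three properties as $G$.

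For $\delta=\lambda^{-4}$, let $f_0$ be the homeomorphism given by Lemmas~\ref{basic}(c) and \ref{extend}. It agrees with $G$ on $U$, and all its recurrent points outside $U$ are fixed. So it has the same three properties too.

In both cases we rescale the domain of $f_0$ to the unit square or cube, and take the map $f$ given by Lemma~\ref{root}. Its ergodic measures of positive entropy correspond to those of $f_0$, with entropies divided by $2^i$. The set ${\rm Per}(f)$ consists of $2^i$ copies of ${\rm Per}(f_0)$ and of points fixed by $f^{2^i}$. Therefore $h(f)=h$, there is no measure of maximal entropy, and $h(f|_{{\rm Per}(f)})<\epsilon$.\qed

\appendix
\section{Three lemmas on piecewise affine maps}
All intervals and boxes below have rational vertices.

\begin{lemma}\label{interpolate}
Let $\Lambda_j\subset[-1,1]$ be finitely many pairwise disjoint closed intervals. Let $\psi_j$ be strictly increasing rational piecewise affine functions from a compact interval $I$ into an interval $I'$. Then there is a rational piecewise affine function $\Psi\colon[-1,1]\times I\to I'$, strictly increasing in the second variable, such that $\Psi(\rho,\cdot)=\psi_j$ for $\rho\in\Lambda_j$.
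\end{lemma}

\begin{proof}
For a sufficiently large integer $D$, take
\[\Psi(\rho,t)=\max\Bigl\{\min_j\psi_j(t),\ \max_j\bigl(\psi_j(t)-D\,{\rm dist}(\rho,\Lambda_j)\bigr)\Bigr\}.\qedhere\]
\end{proof}

\begin{lemma}\label{extend}
Let $U\subset\mathbb R^3$ be a box, and let $G\colon U\to{\rm int}(U)$ be an orientation preserving rational piecewise affine embedding. Then $G$ extends to a rational piecewise affine homeomorphism of a larger box $Q$ which is the identity on $\partial Q$, and under which every point of ${\rm int}(Q)$ eventually enters $U$.
\end{lemma}

\begin{proof}
We may assume $U=[-1,1]^3$. Let $Q=[-2,2]^3$, let $\|\cdot\|$ be the maximum norm, and put $r(p)=\max\{2-\|p\|,0\}$. Define $B\colon\mathbb R^3\to\mathbb R^3$ coordinatewise by
\[B(p)_i=p_i-\tfrac12\max\{-r(p),\min\{p_i,r(p)\}\}.\]
The difference between $B$ and the identity is $\frac12$-Lipschitz, so $B$ is a homeomorphism. It is the identity outside ${\rm int}(Q)$ and equals $p/2$ on $U$. For $1\leq\|p\|\leq2$ we have $2-\|B(p)\|=\frac32(2-\|p\|)$.

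By the disc theorem \cite[Chapter~3]{RS72}, two orientation preserving piecewise linear embeddings of a cube into ${\rm int}(U)$ differ by a piecewise linear homeomorphism of $U$ which is the identity on $\partial U$. So there is such a homeomorphism $H$ with $H(p)=G(2p)$ on $\frac12U$.

We can make $H$ rational as follows. Take a rational triangulation $\mathcal K_0$ of $U$ in which $\frac12U$ is a subcomplex, and such that $p\mapsto G(2p)$ is affine on the simplices of $\frac12U$. Take a subdivision $\mathcal K$ on whose simplices $H$ is affine. Move each vertex $v$ of $\mathcal K$ to a nearby rational point $v'$ in the same open simplex of $\mathcal K_0$. This gives another subdivision of $\mathcal K_0$. Send $v'$ to $G(2v')$ if $v'\in\frac12U$, to itself if $v'\in\partial U$, and to a rational point near $H(v)$ otherwise. Extend affinely over the simplices. If all the displacements are small, the resulting map is still an embedding. It agrees with $H$ on $\frac12U\cup\partial U$, and so it is a homeomorphism of $U$.

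Extend this rational $H$ by the identity. Then $H\circ B$ is the required map.
\end{proof}

\begin{lemma}\label{root}
Let $i\geq0$. Let $f_0$ be a rational piecewise affine map of $[0,1]^2$ into itself, or a rational piecewise affine homeomorphism of $[0,1]^3$ which is the identity on the boundary. Then there is a rational piecewise affine map $f$ of $[0,1]^2$, respectively homeomorphism $f$ of $[0,1]^3$, with the following properties. There are $2^i$ pairwise disjoint compact sets, each mapped by $f$ into the next in cyclic order, on each of which $f^{2^i}$ is conjugate to $f_0$. Every recurrent point outside these sets is fixed by $f^{2^i}$.
\end{lemma}

\begin{proof}
For the square it suffices to treat $i=1$ and iterate. We work on $[0,5]\times[0,1]$ and rescale at the end. Let $A=[0,1]^2$ and $A'=[4,5]\times[0,1]$. Put
\[f(x,y)=\begin{cases}(x+4,y)&\text{ on }A,\\(10-3x,0)&\text{ on }[2,3]\times[0,1],\\f_0(x-4,y)&\text{ on }A'.\end{cases}\]
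Extend $f$ over $[1,2]\times[0,1]$ with values in $A'$, and over $[3,4]\times[0,1]$ with values in $A$. The only recurrent point outside $A\cup A'$ is the fixed point $(\frac52,0)$.

For the cube, choose $4\cdot2^i$ rational points on the boundary of the square, including the corners, and join them to the center. Shift these points cyclically by four places, extend affinely over the triangles, and take the product with the identity. This gives a rational piecewise affine homeomorphism $P$ of $[0,1]^3$ of order $2^i$. Take a small cube whose $2^i$ images under the powers of $P$ are pairwise disjoint. Let $f_1$ be a rescaled copy of $f_0$ on this cube, extended by the identity. Then $f=P\circ f_1$ has the required properties.
\end{proof}

\end{document}
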